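\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Inversion of the Nahm transform and existence of\\ spatially periodic instantons}
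\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every flat three-torus $T^3$, we prove that the Nahm transform is an equivalence between finite energy instantons on $\RR\times T^3$ and Dirac-type singular monopoles on the dual torus, once flat summands are discarded. No genericity is assumed. We compute the weights of the monopole from the asymptotics of the instanton, and we determine exactly which weights occur for irreducible monopoles. As an application, we decide which pairs of flat bundles on $T^3$ are joined by an instanton of a given charge.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be any lattice in Euclidean $\RR^3$, with dual lattice $\Lambda^*$, and put $T^3=\RR^3/\Lambda$ and $\hat T^3=(\RR^3)^*/\Lambda^*$. By an \emph{instanton} we mean a Hermitian bundle $V$ on $\RR\times T^3$ with a unitary connection whose curvature $F$ is anti-self-dual and square integrable. Its \emph{charge} is $\|F\|_{L^2}^2/8\pi^2$. By a \emph{monopole} we mean a Hermitian bundle $E$ on the complement of a finite set $Z\subset\hat T^3$, with a unitary connection $\nabla$ and a skew-Hermitian endomorphism $\Phi$, such that
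\[
F=*\nabla\Phi,\qquad |\Phi|=O(R^{-1}),\qquad R:=\mathrm{dist}(\,\cdot\,,Z).
\]
By Mochizuki and Yoshino \cite{MY}, the second condition says precisely that the singularities are of Dirac type. In particular, if $\rank E=k$, the eigenvalues of $\Phi$ near $p\in Z$ are $\I\lambda_{p,j}/2R+O(1)$, where $\I=\sqrt{-1}$ and $\lambda_{p,1}\le\dots\le\lambda_{p,k}$ are integers. We call $\lambda_p\in\ZZ^k$ the \emph{weight} at $p$, we put $\lambda_p=0$ for $p\notin Z$, and we set
\[
n(E):=\sum_{p}\sum_j\max(\lambda_{p,j},0).
\]

Nahm's heuristic predicts that these two kinds of objects determine each other. Its analogue on $T^4$ was proved by Schenk \cite{Sch} and by Braam and van Baal \cite{BvB}. On $\RR\times T^3$, after work of van Baal \cite{vB1,vB2}, Charbonneau \cite{Cha} constructed the transform of instantons of rank two with exponentially decaying curvature. Yoshino \cite{Y1} showed that every instanton is transformed into a monopole. He computed the weights when the instanton is irreducible and $T^3$ is a Riemannian product $S^1\times T^2$. Charbonneau and Hurtubise \cite{CH2} proved that the transform is bijective for such product tori and generic flat limits. In that case each singular point has a single nonzero weight, equal to $\pm1$.

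We prove the correspondence for all lattices and all instantons. This includes the instantons whose curvature decays only like $t^{-2}$, and those whose two flat limits have summands in common. We then use it to solve the existence problem.

\subsection{Main result}
There are three results.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} The Nahm transform is invertible (Theorem \ref{Thm:equiv}).
\item\label{II} The weights of the monopole are read off from the $\mathfrak{su}(2)$ representations at the two ends of the instanton (Theorem \ref{Thm:weights}).
\item\label{III} An explicit criterion decides which weights belong to an irreducible monopole (Theorem \ref{Thm:exist}).
\end{enumerate}

\subsubsection{Main result \ref{I}}
Let $W$ be an instanton or a monopole. Its Nahm transform $\hat W$ is the bundle of $L^2$-kernels of the Dirac operators of $W$ twisted by flat objects of rank one (Subsection \ref{SubSec:construction}). Flat summands of $W$ do not contribute to $\hat W$, so they have to be excluded.

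\begin{Thm}\label{Thm:equiv}
The Nahm transforms $V\mapsto\hat V$ and $E\mapsto\hat E$ are mutually inverse equivalences between the category of instantons without flat summands and the category of monopoles without flat summands. The charge of $V$ equals $\rank\hat V$, and $\rank V=n(\hat V)$.
\end{Thm}

In particular, the transform is bijective on gauge equivalence classes and preserves irreducibility.

\subsubsection{Main result \ref{II}}
Let $V$ be an instanton of rank $r$. By \cite[Corollary 3.4]{Y1}, which rests on \cite{MMR} and \cite{Biq}, there are $t_0,\delta>0$ and unitary trivializations on $\{\pm t>t_0\}$ in which the connection form is
\begin{equation}\label{Eqn:asymp}
\sum_{j=1}^3\Bigl(\Gamma_{\pm,j}+\frac{N_{\pm,j}}{t}+O(|t|^{-1-\delta})\Bigr)dx_j,
\qquad\text{and moreover}\quad |F|=O(t^{-2}).
\end{equation}
For each sign, the matrices $\Gamma_j\in\mathfrak u(r)$ commute with one another and with all $N_j\in\mathfrak u(r)$, and $N_1=[N_2,N_3]$ holds together with its cyclic permutations. The joint eigenvalues of $(\Gamma_j/2\pi\I)_j$ lie in $(\RR^3)^*$. Multiplying the trivialization by characters of $T^3$ on the eigenspaces, we move them into a fixed set of representatives of $\hat T^3$.

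The $N_{\pm,j}$ then define a representation of $\mathfrak{su}(2)$ on the eigenspace of $p\in\hat T^3$. Let $w_{\pm,p}$ be the list of the dimensions of its irreducible summands, and $r_{\pm,p}$ their sum. The \emph{flat limits} of $V$ are $\bigoplus_pL_p^{\oplus r_{\pm,p}}$, where $L_p$ is the trivial line bundle with the connection $d+2\pi\I\langle p,dx\rangle$.

\begin{Thm}\label{Thm:weights}
Let $V$ be an instanton without flat summands. For every $p\in\hat T^3$, the nonzero entries of the weight of $\hat V$ at $p$ are the entries of $w_{+,p}$ together with the negatives of the entries of $w_{-,p}$.
\end{Thm}

For product tori this is \cite[Theorem 6.2]{Y1}.

\subsubsection{Main result \ref{III}}
Let $\tr\lambda$ be the sum of the entries of $\lambda\in\ZZ^k$. Put $\one=(1,\dots,1)$ and, for $k\ge2$, $\theta=(-1,0,\dots,0,1)$. We call the multiples of $\one$ \emph{scalar}.

\begin{Thm}\label{Thm:exist}
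Let $k\ge1$, and let $\lambda_p\in\ZZ^k$ $(p\in\hat T^3)$ be nondecreasing sequences, almost all zero. There is an irreducible monopole of rank $k$ with these weights if and only if the following three conditions hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\sum_p\tr\lambda_p=0$ in $\ZZ$, and $\sum_p(\tr\lambda_p)\,p=0$ in $\hat T^3$.
\item\label{b} If $\lambda_p=m_p\one$ for all $p$, then $\sum_pm_p\,p$ has order exactly $k$.
\item\label{c} If $k\ge2$, $\lambda_{p_0}=m_{p_0}\one+\theta$ for one point $p_0$, and $\lambda_p=m_p\one$ for all $p\ne p_0$, then $\sum_pm_p\,p\ne0$.
\end{enumerate}
\end{Thm}

Together, the three theorems classify the asymptotic data of irreducible instantons of charge $k\ge1$. Lists $w_{\pm,p}$, not all empty, occur if and only if at each $p$ the lists $w_{+,p}$ and $-w_{-,p}$ have at most $k$ entries in total, and the sequences obtained by padding them with zeros satisfy \ref{a}--\ref{c}.

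If only the flat limits are prescribed, the answer is simpler. Instantons of rank one are flat, so the two limits must have isomorphic determinants.

\begin{Cor}\label{Cor:limits}
Let $V_+$ and $V_-$ be flat Hermitian bundles of rank $r\ge2$ on $T^3$ with $\det V_+\simeq\det V_-$.
\begin{enumerate}[label=(\roman*)]
\item An instanton of charge one with flat limits $V_\pm$ exists if and only if $V_+\not\simeq V_-$. In that case the translations of $\RR\times T^3$ act simply transitively on the isomorphism classes of such instantons.
\item For every $k\ge2$ there is an irreducible instanton of charge $k$ with flat limits $V_\pm$.
\end{enumerate}
\end{Cor}

Part (i) answers, for all holonomies, the questions of van Baal \cite{vB1,vB2} on charge one instantons with open and with periodic boundary conditions.

\subsection*{Remark}
The bijection in \cite{CH2} and the weight formula in \cite{Y1} are obtained through holomorphic bundles on $\mathbb P^1\times T^2$. Our proofs of Theorems \ref{Thm:equiv} and \ref{Thm:weights} use no complex structure. We map $W$ into its double transform by applying the Green operator to harmonic spinors, a device due to Corrigan and Goddard \cite{CG} and used on $T^4$ in \cite{Sch,BvB}. Hardy inequalities show that this map is an embedding in our singular setting. With the index formula of \cite{Y2}, this bounds the sum of the positive weights from below. A rescaling argument bounds each weight from above, and the two bounds meet.

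Theorem \ref{Thm:exist} uses Mochizuki's Kobayashi--Hitchin correspondence \cite{Moc}. The companion matrices in its proof are a form of the Steinberg section for multiplicative Higgs bundles (see \cite{EP}). The necessity of \ref{c} follows the argument of \cite{BvB} that excludes charge one on $T^4$. Existence and non-existence results also appear in \cite{CH2}, and we do not claim the generic cases of Corollary \ref{Cor:limits} on product tori as new. We do not study the $L^2$-metrics of the moduli spaces.

\section{Preliminary}

\subsection{Instantons and monopoles}
Write $X=\RR\times T^3$ and $Y=\hat T^3$. We use oriented orthonormal coordinates $x=(x_0,\dots,x_3)$ on $X$ with $x_0=t$, and the dual coordinates $(\xi_1,\xi_2,\xi_3)$ on $Y$. We put $\xi_0=0$. Greek indices run from $0$ to $3$, and $\|\cdot\|$ is the $L^2$-norm.

For a monopole put $\nabla_0=\Phi$. Then an instanton or a monopole is a Hermitian bundle $W$ with four skew-symmetric operators $\nabla_\mu$ whose commutators $F_{\mu\nu}$ satisfy
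\begin{equation}\label{Eqn:ASD}
F_{01}+F_{23}=F_{02}+F_{31}=F_{03}+F_{12}=0.
\end{equation}
A \emph{morphism} is a bundle map that commutes with all $\nabla_\mu$. For monopoles we allow $Z$ to be enlarged, so a morphism need only be defined off a finite set, and we may assume $Z\neq\emptyset$. The adjoint of a morphism is a morphism. Hence kernels and images are orthogonal summands, every object is a sum of irreducible ones, and isomorphic objects are unitarily isomorphic. The number $n(E)$ is additive in direct sums.

We treat both cases at once. Put $(M,\hat M)=(X,Y)$ if $W$ is an instanton, and $(M,\hat M)=(Y,X)$ if $W$ is a monopole. Points of $M$ and $\hat M$, and their lifts to the covering vector spaces, are written $y$ and $z$. Sections and differential equations on $Y$ are always understood on the complement of the singular set.

For $z\in\hat M$, let $L_z$ be the trivial line bundle on $M$ with $\nabla_\mu=\partial/\partial y_\mu+2\pi\I z_\mu$, where $\partial/\partial y_0$ is read as zero on $Y$. We call $W$ \emph{flat} if all $F_{\mu\nu}$ vanish. Since $\pi_1(X)\simeq\pi_1(Y\setminus Z)\simeq\ZZ^3$, a flat object is a sum of line bundles $L_z$. The operators of $W\otimes L_{-z}$ are
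\[
\nabla^z_\mu:=\nabla_\mu-2\pi\I z_\mu,
\]
and we write $\nabla^zs$ for the quadruple $(\nabla^z_\mu s)_\mu$. A nonzero solution of $\nabla^zs=0$ spans a flat summand.

\subsection{Sobolev spaces and Dirac operators}
Let $H^1$ be the space of sections $s\in L^2$ with $\nabla_\mu s\in L^2$ for all $\mu$, and let $H^{-1}$ be its dual. Points are removable for $H^1$-functions in dimension three, so $H^1$ does not change when $Z$ is enlarged.

\begin{Lem}\label{Lem:Sobolev}
Smooth compactly supported sections are dense in $H^1$. For a monopole, the inclusion $H^1\subset L^2$ is compact, and
\begin{equation}\label{Eqn:Hardy}
\|\Phi s\|+\|s/R\|\le C\Bigl(\|s\|+\sum_{j=1}^3\|\nabla_js\|\Bigr).
\end{equation}
\end{Lem}
\begin{proof}
On $X$ it suffices to cut off in $t$ and to mollify. On $Y$, Kato's inequality gives $|s|\in H^1(Y\setminus Z)=H^1(Y)$, and \eqref{Eqn:Hardy} follows from Hardy's inequality for $|s|$. Take cutoffs $\chi_\eps$ equal to $0$ on $\{R<\eps\}$ and to $1$ on $\{R>2\eps\}$, with $|d\chi_\eps|\le C/R$. Then $\chi_\eps s\to s$ in $H^1$, because $s/R\in L^2$. Compactness follows from Rellich's theorem and the bound $\|s\|_{L^2(R<\eps)}\le\eps\|s/R\|$.
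\end{proof}

Let $S=\CC^2$, $e_0=1$ and $e_j=\I\sigma_j$, where the $\sigma_j$ are the Pauli matrices. Then $e_1e_2=-e_3$ and cyclically, and
\begin{equation}\label{Eqn:quat}
\sum_\mu e_\mu^*e_\nu e_\mu^*=-2e_\nu^*,\qquad \sum_\mu e_\mu e_\nu^*e_\kappa e_\mu^*=4\delta_{\nu\kappa}.
\end{equation}
The antilinear isometry $J(a,b)=(-\bar b,\bar a)$ of $S$ commutes with every $e_\mu$. On $S\otimes W$ we consider the mutually formally adjoint operators
\[
D_z^+=\sum_\mu e_\mu\nabla^z_\mu,\qquad D_z^-=-\sum_\mu e_\mu^*\nabla^z_\mu.
\]
Put $\Delta_z=-\sum_\mu(\nabla_\mu^z)^2$. By \eqref{Eqn:ASD} we have $D_z^-D_z^+=\Delta_z$, while $D_z^+D_z^--\Delta_z$ is a bundle map of norm at most $C|F|$. By Lemma \ref{Lem:Sobolev}, $\|D_z^+s\|=\|\nabla^zs\|$ for $s\in H^1$, and the space
\[
\hat W_z:=\{\psi\in L^2\mid D_z^-\psi=0\}
\]
is the orthogonal complement of $D^+_zH^1$.

For an instanton, we let $Z\subset Y$ be the set of points $p$ with $r_{+,p}+r_{-,p}>0$. Besides \eqref{Eqn:asymp}, we use the following two results of Yoshino.

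\begin{Thm}[{\cite[Lemma 2.4, Theorem 3.14, Remark 3.15, Proposition 4.2, Theorem 4.3]{Y1}}]\label{Thm:Y1}
An instanton of rank one is flat. If $V$ is an instanton of charge $k$, then the spaces $\hat V_\xi$ form a bundle of rank $k$ on $Y\setminus Z$. Let $P$ be the orthogonal projection onto it. With the connection $P\circ d$ and the Higgs field $P\circ2\pi\I t$, it is a monopole.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.1, for a closed manifold]{Y2}}]\label{Thm:Y2}
Let $E$ be a monopole. The operators $\sum_{j=1}^3e_j\nabla_j\pm\Phi$, with their maximal domains in $L^2$, are Fredholm and adjoint to each other. Their indices are $\mp n(E)$.
\end{Thm}

\subsection{Monopoles with scalar weights}
Let $m_p$ $(p\in Z)$ be integers. A real harmonic function $\phi$ on $Y\setminus Z$ with $\phi=m_p/2R+O(1)$ near each $p$ exists if and only if $\sum m_p=0$. It is unique up to a constant. In this case put $\omega=-{*d\phi}/2\pi$ and $q=\sum m_p\,p$. Choose a lift $\tilde q\in(\RR^3)^*$ of $q$, and let $\eta$ be the contraction of $\tilde q$ with the constant volume form of total mass one.

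\begin{Lem}\label{Lem:abelian}
The closed form $\omega-\eta$ has integral periods. A monopole of rank one with weights $m_p$ exists if and only if $\sum m_p=0$ and $q=0$. The group $X$ then acts simply transitively on the isomorphism classes of such monopoles by $E\mapsto E\otimes L_x$.
\end{Lem}
\begin{proof}
The group $H_2(Y\setminus Z;\ZZ)$ is generated by small spheres around the points of $Z$ and by level tori of the maps $\vartheta=\langle v,\cdot\rangle:Y\to\RR/\ZZ$, where $v$ runs through a basis of $\Lambda$. On the sphere around $p$, the periods of $\omega$ and $\eta$ are $m_p$ and $0$.

Let $f(c)$ be the period of $\omega$ on $\{\vartheta=c\}$. By Stokes' theorem, $f$ is a step function to which each $p$ contributes a jump $m_p$ at $\vartheta(p)$. Its mean $\int d\vartheta\wedge\omega$ vanishes, because $\phi\in W^{1,1}(Y)$ and $d\vartheta$ is coclosed. Fix a level $c$ missing $Z$, and lift $\vartheta(p)$ to $\vartheta_p\in(c,c+1)$. Then $0=f(c)+\sum m_p(c+1-\vartheta_p)$. Hence $f(c)=\sum m_p\vartheta_p$, which is congruent modulo $\ZZ$ to the period $\langle v,\tilde q\rangle$ of $\eta$.

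By the Bianchi identity, a monopole of rank one consists of $\Phi=\I\phi$ with $\phi$ as above and a line bundle with curvature $-2\pi\I\omega$. Such a bundle exists if and only if $\omega$ is integral, that is, $q=0$. It is unique up to a flat line bundle.
\end{proof}

Applying the lemma to $\det E$, we see that every monopole satisfies condition \ref{a}. In particular, $n(E)$ is also the sum of the absolute values of the negative weights.

\begin{Lem}\label{Lem:scalar}
If all weights of a monopole $E$ are scalar, then the trace-free part $\Phi_0$ of $\Phi$ is parallel. If $n(E)=0$, then $E$ is flat.
\end{Lem}
\begin{proof}
The Bianchi identity gives $\sum_j[\nabla_j,[\nabla_j,\Phi]]=0$. Hence $\sum_j\partial^2|\Phi_0|^2/\partial\xi_j^2=2|\nabla\Phi_0|^2$. The function $|\Phi_0|^2$ is bounded, so it extends to a subharmonic function on $Y$, and it is constant. Thus $\nabla\Phi_0=0$. If $n(E)=0$, then all weights vanish, and the same argument applies to $\Phi$.
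\end{proof}

\section{Construction of the Nahm transforms}
In Sections 3 to 5, the given instanton or monopole has no flat summands.

\subsection{Uniform estimates}

\begin{Prp}\label{Prp:coercive}
There is $C>0$ such that the following holds for all $s\in H^1$.
\begin{enumerate}[label=(\roman*)]
\item For an instanton and any $\xi$, we have $\|(1+|t|)^{-1}s\|+R(\xi)\|s\|\le C\|\nabla^\xi s\|$.
\item For a monopole and any $x$, we have $(1+|x_0|)\|s\|\le C\|\nabla^xs\|$.
\end{enumerate}
\end{Prp}
\begin{proof}
Multiplication by $e^{2\pi\I\langle y,v\rangle}$ intertwines $\nabla^z$ and $\nabla^{z+v}$ for a lattice vector $v$. So we may keep $(z_1,z_2,z_3)$ in a compact set.

(i) There is $t_1>t_0$ such that, for every $\xi$, the equation $\nabla^\xi s=0$ has no nonzero solution on $X_1=\{|t|\le t_1\}$. Otherwise, solutions of pointwise norm one on longer and longer cylinders would subconverge to a global solution for some $\xi$. By Rellich's theorem and the compactness of the set of $\xi$, we get
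\[
\|s\|_{L^2(X_1)}\le C\|\nabla^\xi s\|_{L^2(X_1)}.
\]
Let $\chi(t)$ vanish near $0$ and equal $1$ for $|t|\ge t_1$. The one-dimensional Hardy inequality for $\chi|s|$ gives $\|\chi s/t\|\le2\|\nabla_0(\chi s)\|\le C\|\nabla^\xi s\|$. This bounds the first term. On each end of $X\setminus X_1$, Fourier series on $T^3$ and \eqref{Eqn:asymp} give
\[
2\pi R(\xi)\|s\|\le\|(d_{T^3}+\Gamma_\pm-2\pi\I\xi)s\|\le\|\nabla^\xi s\|+C\|s/t\|,
\]
with norms taken over that end. This bounds the second term.

(ii) By \eqref{Eqn:Hardy} we have $2\pi|x_0|\,\|s\|\le\|\nabla_0^xs\|+\|\Phi s\|\le C(\|\nabla^xs\|+\|s\|)$. This proves the claim for large $|x_0|$. If it failed for $x$ in a compact set, the compactness of $H^1\subset L^2$ would produce a nonzero solution of $\nabla^xs=0$ for some $x$.
\end{proof}

From now on we assume $z\notin Z$ when $\hat M=Y$. By the proposition, $\Delta_z:H^1\to H^{-1}$ is invertible. Its inverse $G_z$ depends smoothly on $z$ and commutes with the $e_\mu$. The orthogonal projection of $L^2$ onto $\hat W_z$ is
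\[
P_z=1-D_z^+G_zD_z^-.
\]
We often omit the subscript $z$.

\begin{Lem}\label{Lem:moment}
Let $V$ be an instanton and $\psi\in\hat V_\xi$. Then $t\psi$ and $tG\psi$ belong to $H^1$, and
\[
\|\nabla^\xi(t\psi)\|+R(\xi)\|t\psi\|\le C\|\psi\|
\]
with $C$ independent of $\xi$ and $\psi$.
\end{Lem}
\begin{proof}
Let $f(t)$ be a compactly supported Lipschitz function with $|f|\le|t|$, $|f'|\le1$, and $f=t$ on $[-m,m]$. The formula for $D^+D^-$ and the bound $|F|=O(t^{-2})$ give
\[
\|\nabla^\xi(f\psi)\|^2\le\|f'\psi\|^2+C\int|F|f^2|\psi|^2\le C\|\psi\|^2.
\]
Apply Proposition \ref{Prp:coercive} to $f\psi$ and let $m\to\infty$. This proves the claims on $t\psi$. For $s=G\psi$, pairing $\Delta s=\psi$ with $f^2s$ gives
\[
\|\nabla^\xi(fs)\|^2=\mathrm{Re}\langle f\psi,fs\rangle+\|f's\|^2\le\|t\psi\|\,\|fs\|+\|s\|^2.
\]
By Proposition \ref{Prp:coercive} again, $fs$ stays bounded in $H^1$ as $m\to\infty$.
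\end{proof}

\subsection{The two transforms}\label{SubSec:construction}
The spaces $\hat W_z$ are finite dimensional. For an instanton this is part of Theorem \ref{Thm:Y1}. For a monopole $E$, the adjoint of the maximal operator $D_x^-$ is $D_x^+$ with domain $H^1$, which is injective. So Theorem \ref{Thm:Y2}, applied to $E\otimes L_{-x}$, gives $\dim\hat E_x=n(E)$.

For a lattice vector $v$, identify $\hat W_z$ with $\hat W_{z+v}$ by multiplication with $e^{2\pi\I\langle y,v\rangle}$. Since $P_z$ is smooth, we obtain a smooth Hermitian bundle $\hat W$ on $\hat M$. Put $\partial_\mu=\partial/\partial z_\mu$, with one exception: if $\hat M=Y$, then $\partial_0$ is multiplication by $2\pi\I t$. In all cases
\begin{equation}\label{Eqn:CCR}
[\partial_\mu,\nabla^z_\nu]=-2\pi\I\,\delta_{\mu\nu}.
\end{equation}

\begin{Def}
The \emph{Nahm transform} of $W$ is the bundle $\hat W$ with the operators $\hat\nabla_\mu=P\partial_\mu$.
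\end{Def}

For an instanton this is the monopole of Theorem \ref{Thm:Y1}. A morphism $\alpha$ has constant norm and commutes with $D^\pm$, $G$, $P$ and $\partial_\mu$, so it induces a morphism $\hat\alpha$. This makes the transform an additive functor that preserves adjoints.

Let $\psi$ be a smooth local section of $\hat W$. Then $\partial_\mu\psi\in L^2$ and $\partial_\mu G\psi\in H^1$; in the exceptional case this is Lemma \ref{Lem:moment}. By \eqref{Eqn:CCR} we have $[\partial_\mu,D^-]=2\pi\I e_\mu^*$ and $[\partial_\mu,\Delta]=4\pi\I\nabla^z_\mu$. Applying $\partial_\mu$ to $D^-\psi=0$ and to $\Delta G\psi=\psi$, we get
\begin{align}
(1-P)\partial_\mu\psi&=-2\pi\I\,D^+e_\mu^*G\psi,\label{Eqn:beta}\\
\partial_\mu G\psi&=G\partial_\mu\psi-4\pi\I\,G\nabla^z_\mu G\psi.\label{Eqn:dG}
\end{align}

\begin{Prp}\label{Prp:inverse}
The transform $\hat E$ of a monopole $E$ is an instanton of rank $n(E)$.
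\end{Prp}
\begin{proof}
Let $\beta_\mu=(1-P)\partial_\mu$ be the second fundamental form of $\hat E$. The Gauss equation and \eqref{Eqn:beta} give
\[
\hat F_{\mu\nu}=\beta_\mu^*\beta_\nu-\beta_\nu^*\beta_\mu=4\pi^2P(e_\mu e_\nu^*-e_\nu e_\mu^*)G.
\]
Thus $\hat F_{01}=-8\pi^2Pe_1G=-\hat F_{23}$, and cyclically. By Proposition \ref{Prp:coercive}, the norm of $G_x$ on $L^2$ is at most $C(1+|t|)^{-2}$. Hence $\hat F\in L^2(X)$.
\end{proof}

\section{The double transform}
We write $\hat\nabla^y_\mu$, $\hat D_y^\pm$ and $\partial'_\mu$ for the analogues of $\nabla^z_\mu$, $D_z^\pm$ and $\partial_\mu$ in which $W$ is replaced by $\hat W$ and the roles of $y$ and $z$ are exchanged.

\subsection{Reciprocity identities}
Define $\Psi(y,z),\,\Xi(y,z)\in S\otimes\mathrm{Hom}(\hat W_z,W_y)$ by
\[
\Psi(y,z)\psi=\psi(y),\qquad\Xi(y,z)\psi=(G_z\psi)(y).
\]
They are smooth in $(y,z)$ by elliptic regularity. For any smooth family $K(y,z)$ of this type, we define three others. If $\psi$ is a local section of $\hat W$, we set
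\[
(\cD_\mu K)\psi=\nabla^z_\mu(K\psi),\qquad(\hat\cD_\mu K)\psi=\partial_\mu(K\psi)-K\hat\nabla_\mu\psi.
\]
With $*$ denoting the adjoint of a linear map, we also set
\[
K^\sharp=e^{2\pi\I\langle y,z\rangle}(J\otimes *)K\ \in\ S\otimes\mathrm{Hom}(W_y,\hat W_z).
\]
The operation $\sharp$ is antilinear and commutes with the $e_\mu$. For a local section $f$ of $W$ we have
\begin{equation}\label{Eqn:sharp}
\hat\nabla^y_\mu(K^\sharp f)=(\hat\cD_\mu K)^\sharp f,\qquad
\partial'_\mu(K^\sharp f)-K^\sharp\nabla_\mu f=(\cD_\mu K)^\sharp f.
\end{equation}
For $\mu\ne0$ this is the Leibniz rule. For $\mu=0$, one of the two identities is again the Leibniz rule. The other is $(2\pi\I tK-K\hat\Phi)^*=(\hat\Phi-2\pi\I t)K^*$ if $M=X$, and $((\Phi-2\pi\I t)K)^*=2\pi\I tK^*-K^*\Phi$ if $M=Y$.

\begin{Lem}\label{Lem:identities}
We have
\begin{align}
&\hat\cD_\mu\Psi=-2\pi\I\sum_\nu e_\nu e_\mu^*\,\cD_\nu\Xi,\label{Eqn:id1}\\
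&\cD_\nu\Xi=\frac{\I}{8\pi}\sum_\mu e_\mu e_\nu^*\,\hat\cD_\mu\Psi,\label{Eqn:id2}\\
&\sum_\mu e_\mu^*\,\hat\cD_\mu\Xi=0.\label{Eqn:id3}
\end{align}
\end{Lem}
\begin{proof}
Identity \eqref{Eqn:id1} restates \eqref{Eqn:beta}. Substituting it into the right side of \eqref{Eqn:id2} and using the second formula of \eqref{Eqn:quat} gives \eqref{Eqn:id2}. By \eqref{Eqn:dG} and \eqref{Eqn:beta},
\[
(\hat\cD_\mu\Xi)\psi=G(1-P)\partial_\mu\psi-4\pi\I\,G\nabla^z_\mu G\psi
=-2\pi\I\,G\Bigl(\sum_\nu e_\nu e_\mu^*\nabla^z_\nu+2\nabla^z_\mu\Bigr)G\psi.
\]
Multiply by $e_\mu^*$ and sum over $\mu$. The result vanishes by the first formula of \eqref{Eqn:quat}.
\end{proof}

\subsection{Estimates of the kernels}

\begin{Lem}\label{Lem:kernels}
Let $y$ stay in a compact set without singular points, and let $(z_1,z_2,z_3)$ stay bounded. Then $\Psi$, $\Xi$ and each of their covariant derivatives in $y$ are
\begin{enumerate}[label=(\roman*)]
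\item $O(R(z)^{-1})$ if $W$ is an instanton;
\item $O((1+|z_0|)^{-m})$ for every $m$ if $W$ is a monopole.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\psi\in\hat W_z$ have norm one, and put $s=G\psi$.

(i) Proposition \ref{Prp:coercive} gives $\|\nabla^zs\|^2=\langle\psi,s\rangle\le\|s\|\le CR(z)^{-1}\|\nabla^zs\|$. Using it once more, we get
\[
\|(1+|t|)^{-1}s\|\le C\|\nabla^zs\|\le CR(z)^{-1}.
\]
Now apply interior elliptic estimates to $D^-\psi=0$ and $\Delta s=\psi$.

(ii) Write $t=z_0$. We have $D^\pm=\sum_{j=1}^3e_j\nabla_j^z\mp2\pi\I t\pm\Phi$, and the first term is symmetric. Hence $|\mathrm{Im}\langle D^\pm\varphi,\varphi\rangle|\ge(2\pi|t|-C)\|\varphi\|^2$ for $\varphi$ supported in a fixed compact subset of $Y\setminus Z$. Let $U\Subset U'\Subset Y\setminus Z$. Using a cutoff, we obtain for large $|t|$ and all smooth $\varphi$
\[
|t|\,\|\varphi\|_{L^2(U)}\le\|D^\pm\varphi\|_{L^2(U')}+C\|\varphi\|_{L^2(U')}.
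\]
The sections $\psi$, $s_1:=D^+s$ and $s$ are uniformly bounded in $L^2$, and they satisfy $D^-\psi=0$, $D^-s_1=\psi$ and $D^+s=s_1$. So the sum of their norms on $U$ is at most $C|t|^{-1}$ times the sum of their norms on $U'$. Iterating along a chain of open sets shows that these norms decay faster than any power of $|t|$. The constants in the interior elliptic estimates grow only polynomially in $t$, and the claim follows.
\end{proof}

\subsection{Embedding into the double transform}

\begin{Prp}\label{Prp:embedding}
The transform $\hat W$ has no flat summands. The formula $u(f)=\Xi^\sharp(y,\cdot)f$, for $f\in W_y$, defines an injective morphism $u:W\to\hat{\hat W}$, which is natural in $W$.
\end{Prp}
\begin{proof}
Let $K$ be $\Psi$ or $\Xi$. Then $K$ is periodic in $y$, and $K(y,z+v)=e^{2\pi\I\langle y,v\rangle}K(y,z)$ for lattice vectors $v$ of $\hat M$. Hence $K^\sharp$ is periodic in $z$, and $K^\sharp(y+v',z)=e^{2\pi\I\langle v',z\rangle}K^\sharp(y,z)$ for lattice vectors $v'$ of $M$. So $K^\sharp(y,\cdot)f$ is a section of $S\otimes\hat W$ on $\hat M$, and its dependence on $y$ is compatible with the identifications that define the second transform.

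Let $f$ be a smooth local section of $W$. The function $R^{-1}$ is square integrable on $Y$. So Lemma \ref{Lem:kernels} and dominated convergence show that $y\mapsto u(f)$ is a smooth map into $L^2(\hat M)$. The same lemma, together with \eqref{Eqn:sharp} and \eqref{Eqn:id1}, shows that
\begin{equation}\label{Eqn:H1}
\Psi^\sharp(y,\cdot)f\in H^1(\hat M).
\end{equation}
By \eqref{Eqn:sharp}, the identities \eqref{Eqn:id3} and \eqref{Eqn:id2} become
\begin{equation}\label{Eqn:u}
\hat D_y^-u(f)=0,\qquad
\partial'_\nu u(f)-u(\nabla_\nu f)=-\frac{\I}{8\pi}\hat D_y^+\bigl(e_\nu^*\Psi^\sharp f\bigr).
\end{equation}

Suppose that $\hat W$ has a summand $L\simeq L_a$ with $a\in M$. For $y\ne a$ in $M$, the constant coefficient operator $\hat D_y^+:H^1\to L^2$ on $S\otimes L$ is onto, by the Fourier transform. So $\hat D_y^-$ has no $L^2$-kernel on $S\otimes L$, and the $L$-component of $u(f)$ vanishes for all $f\in W_y$. This means that $(G_z\psi)(y)=0$ for all $y\ne a$ and all $\psi$ in the fibre of $L$ at $z$. This contradicts the injectivity of $G_z$. Hence $\hat W$ has no flat summands, and $\hat{\hat W}$ is defined.

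By the first equation of \eqref{Eqn:u}, $u$ takes values in $\hat{\hat W}$. By \eqref{Eqn:H1}, the right side of the second equation is orthogonal to $\hat{\hat W}_y$. Projecting that equation onto $\hat{\hat W}_y$ shows that $u$ is a morphism.

Let $\alpha:W\to W'$ be a morphism. Then $\Xi_W\,\hat\alpha^*=\alpha^*\,\Xi_{W'}$. Applying $\sharp$ gives $\hat\alpha\,\Xi_W^\sharp=\Xi_{W'}^\sharp\,\alpha$, which is naturality.

Finally, let $W_0=\ker u$. It is a summand of $W$, so by naturality its own kernel $\Xi$ vanishes identically. Since $G_z$ is injective, $\hat W_0=0$. If $W_0$ is an instanton, then its charge is zero by Theorem \ref{Thm:Y1}. If it is a monopole, then $n(W_0)=0$ and Lemma \ref{Lem:scalar} applies. In both cases $W_0$ is flat, and so $W_0=0$.
\end{proof}

\section{Correspondence between weights}

\subsection{The model equation}
The following computation is of a kind familiar from Nahm's construction of monopoles (compare \cite{Nak}).

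\begin{Lem}\label{Lem:model}
Let $N_j\in\mathfrak u(m)$ satisfy $N_1=[N_2,N_3]$ and cyclically, and suppose that they act irreducibly. On each half line $\{\pm\tau>0\}$, the $L^2$-solutions of
\begin{equation}\label{Eqn:model}
\frac{d\varphi}{d\tau}=\Bigl(\frac1\tau\sum_{j=1}^3e_j\otimes N_j+2\pi\sigma_3\Bigr)\varphi
\end{equation}
form a space of dimension one, and they satisfy $4\pi\int\tau|\varphi|^2d\tau=\pm m\int|\varphi|^2d\tau$.
\end{Lem}
\begin{proof}
Write $m=2l+1$. The matrices $B_j=\I N_j$ are the angular momentum matrices of spin $l$, and $\sum e_j\otimes N_j=\sum\sigma_j\otimes B_j$. Let $v_{-l},\dots,v_l$ be the standard orthonormal eigenbasis of $B_3$, and let $s_\pm$ be the standard basis of $S$, with $\sigma_3s_\pm=\pm s_\pm$. The equation splits along the eigenspaces of $\sigma_3/2+B_3$.

The lines spanned by $s_+\otimes v_l$ and $s_-\otimes v_{-l}$ give the solutions $|\tau|^le^{2\pi\tau}$ and $|\tau|^le^{-2\pi\tau}$. On each half line exactly one of them is in $L^2$, and
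\[
4\pi\int_0^\infty\tau^{2l+1}e^{-4\pi\tau}d\tau=m\int_0^\infty\tau^{2l}e^{-4\pi\tau}d\tau.
\]
On the remaining eigenspaces write $\varphi=f\,s_+\otimes v_a+g\,s_-\otimes v_{a+1}$, where $-l\le a<l$. With $b=\sqrt{(l-a)(l+a+1)}>0$, the equation reads
\[
\tau f'=(a+2\pi\tau)f+bg,\qquad\tau g'=bf-(a+1+2\pi\tau)g.
\]
So $h=\tau\,\mathrm{Re}(f\bar g)$ satisfies $h'=b(|f|^2+|g|^2)$. If $\varphi\in L^2$, then $h/\tau$ is integrable, and the monotone function $h$ must tend to $0$ at both ends of the half line. Hence $h=0$ and $\varphi=0$.
\end{proof}

\subsection{An upper bound for the weights}

\begin{Prp}\label{Prp:upper}
Let $V$ be an instanton, and let $\lambda_p$ be the weight of $\hat V$ at $p$. Fix a sign. For every $i$, the $i$-th largest positive entry of $\pm\lambda_p$ is at most the $i$-th largest entry of $w_{\pm,p}$. Here missing entries count as zero.
\end{Prp}
\begin{proof}
We may assume $p\in Z$. After tensoring with $L_{-p}$, we may also assume that $p=0$, and that $p$ is represented by the zero vector. Let $U_\pm$ be the common kernel of the $\Gamma_{\pm,j}$. On the end $\{\pm t>t_0\}$, let $\Pi$ be the $L^2(T^3)$-orthogonal projection onto the sections that are constant on $T^3$ with values in $S\otimes U_\pm$. We give this finite dimensional space the $L^2(T^3)$-norm.

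Take $\xi=(0,0,\eps)$ with $\eps>0$ small, so that $R(\xi)=\eps$. Let $k=\rank\hat V$. We have $-2\I\eps\hat\Phi=4\pi\eps Pt$ on $\hat V_\xi$. So there are unitary maps $\CC^k\ni c\mapsto\psi_{\eps,c}\in\hat V_\xi$ such that
\begin{equation}\label{Eqn:limit1}
4\pi\eps\langle t\psi_{\eps,c},\psi_{\eps,c}\rangle\longrightarrow\sum_j\lambda_{p,j}|c_j|^2\qquad(\eps\to0).
\end{equation}
Define a function of $\tau\in\RR$ by
\[
(T_\eps c)(\tau)=\eps^{-1/2}(\Pi\psi_{\eps,c})(\tau/\eps)\quad\text{for }|\tau|>\eps t_0,
\]
and by zero otherwise. Fix $c$ with $|c|=1$ and write $\psi=\psi_{\eps,c}$. By Lemma \ref{Lem:moment},
\begin{equation}\label{Eqn:tight}
\|T_\eps c\|\le1,\qquad\|\tau T_\eps c\|\le\eps\|t\psi\|\le C.
\end{equation}
The operator $d_{T^3}+\Gamma_\pm-2\pi\I\xi$ commutes with $\Pi$, and it is bounded below on $\ker\Pi$ uniformly for small $\eps$. So \eqref{Eqn:asymp} and Lemma \ref{Lem:moment} give
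\[
\|(1-\Pi)t\psi\|_{L^2(|t|>t_0)}\le C\bigl(\|\nabla^\xi(t\psi)\|+\|\psi\|\bigr)\le C.
\]
Consequently
\begin{equation}\label{Eqn:limit2}
\eps\langle t\psi,\psi\rangle=\int\tau|T_\eps c|^2d\tau+O(\eps).
\end{equation}

On the ends we have $\partial\psi/\partial t=\sum_{j=1}^3e_j\nabla_j^\xi\psi$. The projection $\Pi$ commutes with $e_j$ and $N_{\pm,j}$, and it annihilates the image of $\partial/\partial x_j+\Gamma_{\pm,j}$. Hence, by \eqref{Eqn:asymp}, $T_\eps c$ solves \eqref{Eqn:model} with $N_j=N_{\pm,j}|_{U_\pm}$ on $\{\pm\tau>\eps t_0\}$ up to an error term. For fixed $a>0$, the $L^2$-norm of the error on $\{|\tau|>a\}$ is at most $C\eps^{-1}(\eps/a)^{1+\delta}$, which tends to zero.

It follows that $T_\eps c$ is bounded in $H^1_{\rm loc}(\RR\setminus\{0\})$. Along a sequence $\eps\to0$, it therefore converges in $L^2_{\rm loc}(\RR\setminus\{0\})$ for every $c$. The limit is a linear contraction $T:\CC^k\to\mathcal K$, where $\mathcal K$ is the space of $L^2$-solutions of \eqref{Eqn:model} on the two half lines.

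By \eqref{Eqn:tight}, the regions $|\tau|<a$ and $|\tau|>1/a$ contribute $O(a)$ to the integral in \eqref{Eqn:limit2}, uniformly in $\eps$. So we may pass to the limit, and \eqref{Eqn:limit1} gives
\[
\sum_j\lambda_{p,j}|c_j|^2=\mathcal Q(Tc),\qquad\mathcal Q(\varphi):=4\pi\int\tau|\varphi|^2d\tau.
\]
By Lemma \ref{Lem:model}, the eigenvalues of the Hermitian form $\mathcal Q$ on $\mathcal K$ are the entries of $w_{+,p}$ and of $-w_{-,p}$.

Suppose that $\pm\lambda_p$ has $i$ entries that are at least $b$, where $b>0$. On the corresponding coordinate subspace we have $\pm\mathcal Q(Tc)\ge b|c|^2\ge b\|Tc\|^2$. In particular $T$ is injective there. By the min-max principle, $\pm\mathcal Q$ has at least $i$ eigenvalues that are at least $b$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorems \ref{Thm:equiv} and \ref{Thm:weights}}
Let $V$ be an instanton of rank $r$ without flat summands. By Propositions \ref{Prp:embedding}, \ref{Prp:inverse} and \ref{Prp:upper}, we have for either sign
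\[
r\le\rank\hat{\hat V}=n(\hat V)=\sum_{p,j}\max(\pm\lambda_{p,j},0)\le\sum_pr_{\pm,p}=r.
\]
So $u:V\to\hat{\hat V}$ is an isomorphism and $n(\hat V)=r$. Moreover, every inequality in Proposition \ref{Prp:upper} is an equality, which proves Theorem \ref{Thm:weights}.

Now let $E$ be a monopole without flat summands. By Proposition \ref{Prp:embedding}, neither $\hat E$ nor $\hat{\hat E}$ has flat summands, and $\hat{\hat E}=u(E)\oplus E'$ for some monopole $E'$. Applying the previous paragraph to $V=\hat E$ gives
\[
n(E)+n(E')=n(\hat{\hat E})=\rank\hat E=n(E).
\]
By Lemma \ref{Lem:scalar}, $E'$ is flat, and hence $E'=0$. Thus $u$ is a natural isomorphism on both categories. The formula for the charge is contained in Theorem \ref{Thm:Y1}.\qed

\section{Existence of monopoles and instantons}

\subsection{The necessary conditions and the scalar case}
The necessity of \ref{a} was noted after Lemma \ref{Lem:abelian}.

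\begin{Prp}\label{Prp:c}
Every monopole satisfies condition \ref{c}.
\end{Prp}
\begin{proof}
Suppose that $E$ has weights of the form described in \ref{c}, with $\sum m_p\,p=0$. By \ref{a} we have $\sum m_p=0$. So there is a monopole $L$ of rank one with weights $m_p$, and $n(E\otimes L^{-1})=1$. Remove the flat summands of $E\otimes L^{-1}$ and take the transform. The result is an instanton of rank one without flat summands, which contradicts Theorem \ref{Thm:Y1}.
\end{proof}

\begin{Prp}\label{Prp:b}
Suppose that $\lambda_p=m_p\one$ for all $p$ and that \ref{a} holds. An irreducible monopole with these weights exists if and only if $q=\sum m_p\,p$ has order $k$.
\end{Prp}
\begin{proof}
We use the notation of Lemma \ref{Lem:abelian}. For an irreducible monopole with these weights, $\Phi_0$ is a trace-free endomorphism of the monopole by Lemma \ref{Lem:scalar}, so it vanishes. Such a monopole therefore consists of $\Phi=\I\phi$ and an irreducible unitary connection on $Y\setminus Z$ with the scalar curvature form $-2\pi\I\omega$. By Lemma \ref{Lem:abelian}, there is a line bundle with curvature $2\pi\I(\omega-\eta)$. Tensoring with it replaces $\omega$ by the constant form $\eta$.

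Since $\pi_1(Y\setminus Z)=\Lambda^*$, the resulting connections correspond to the irreducible projective unitary representations of $\Lambda^*$ with commutators $\exp(2\pi\I\,\eta(v,v'))$. By \ref{a} we have $kq=0$. So we can write $\tilde q=(a/b)v_3$, where $(v_1,v_2,v_3)$ is an oriented basis of $\Lambda^*$, $b\geq 1$ and $\gcd(a,b)=1$. Then $b$ is the order of $q$, and we have $\eta(v_1,v_2)=a/b$ and $\eta(v_3,\cdot)=0$.

The representations in question are thus triples of unitary matrices with $U_1U_2=e^{2\pi\I a/b}U_2U_1$ and with $U_3$ commuting with both. Irreducible triples exist, and all of them have dimension $b$. Indeed, $U_3$ and $U_2^b$ are then scalars, and $U_2$ moves an eigenvector of $U_1$ through $b$ distinct eigenspaces.
\end{proof}

\subsection{The Kobayashi--Hitchin correspondence}
Let $v\in\Lambda^*$ be primitive. Let $\pi:Y\to\Sigma$ be the quotient by the circle $\RR v/\ZZ v$. The metric and orientation of $v^\perp$ make $\Sigma$ an elliptic curve. A complement of $\ZZ v$ in $\Lambda^*$ gives a splitting $Y\simeq(\RR/\ZZ)\times\Sigma$, which need not be isometric. We shift the first coordinate so that each $p\in Z$ has the form $(h_p,\pi(p))$ with $0<h_p<1$. A local parameter at a point $c\in\Sigma$ is denoted by $\varpi$.

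A \emph{parabolic module} consists of the following data.
\begin{itemize}
\item A holomorphic vector bundle $\cF$ on $\Sigma$, and a meromorphic automorphism $\gamma$ of $\cF$ that is holomorphic and invertible outside $\pi(Z)$.
\item For each $c\in\pi(Z)$, lattices $\cL_0=\cF_c,\ \cL_1,\dots,\cL_l=\gamma^{-1}\cF_c$ in $\cF_c[\varpi^{-1}]$. Here $\cF_c$ is the stalk, and $p_1,\dots,p_l$ are the points of $Z$ over $c$, ordered by increasing $h_p$.
\end{itemize}
Its \emph{type} at $p_i$ is the nondecreasing sequence $\lambda_{p_i}$ for which $\cL_{i-1}$ has a basis $(b_j)$ such that $(\varpi^{-\lambda_{p_i,j}}b_j)$ is a basis of $\cL_i$. Its \emph{degree} is
\begin{equation}\label{Eqn:degree}
\deg\cF+\sum_{p\in Z}(1-h_p)\tr\lambda_p.
\end{equation}
Each $\gamma$-invariant subspace of the generic fibre of $\cF$ defines a submodule. Stability and polystability are defined by the usual slope inequalities for these submodules.

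\begin{Thm}[{Mochizuki \cite[Theorem 1.6]{Moc}}]\label{Thm:KH}
Monopoles on $Y\setminus Z$ are equivalent to polystable parabolic modules of degree zero.
\end{Thm}

This is the case of \cite{Moc} in which the translation of the elliptic curve is zero. The bundle $\cF$ is the restriction of the monopole to $\{0\}\times\Sigma$, and $\gamma$ and the lattices are given by the scattering maps along the fibres of $\pi$. By \cite[Proposition 2.5]{CH1}, the type at $p$ is the weight of the monopole at $p$.

\subsection{Proof of Theorem \ref{Thm:exist}}
By Propositions \ref{Prp:c} and \ref{Prp:b}, it remains to construct an irreducible monopole when \ref{a} and \ref{c} hold and some $\lambda_p$ is not scalar. Then $k\ge2$. Let $Z=\{p\mid\lambda_p\ne0\}$.

We first choose $v$. The circles generated by two members of a basis of $\Lambda^*$ meet only in $0$. So any one nonzero point of $Y$ has nonzero image under $\pi$ for a suitable $v$. We can therefore impose the following, since the two cases exclude each other.
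\begin{itemize}
\item If at least two points have nonscalar weight, then two of them have different images under $\pi$.
\item If the weights have the form described in \ref{c}, then $\pi(\sum m_p\,p)\ne0$.
\end{itemize}

Let $\KK$ be the function field of $\Sigma$. For $c\in\Sigma$ put $\mu_c=\sum_{\pi(p)=c}\lambda_p$, which is a nondecreasing sequence. For $0\le j\le k$ put
\[
s_j(c)=\mu_{c,1}+\dots+\mu_{c,j},\qquad\fd_j=\sum_cs_j(c)[c],\qquad\cH_j=\{a\in\KK^\times\mid\dv a\ge\fd_j\}\cup\{0\}.
\]
The function $j\mapsto\deg\fd_j$ is convex and vanishes at $0$ and $k$. It is not linear, because some $\lambda_p$ is not scalar. Hence, by the Riemann--Roch theorem,
\begin{equation}\label{Eqn:RR}
\dim\cH_j=-\deg\fd_j\ge1\qquad(0<j<k).
\end{equation}
By \ref{a} and Lemma \ref{Lem:abelian}, there is a monopole of rank one with weights $\tr\lambda_p$. Let $(\cF^1,\gamma^1)$ be the bundle and the automorphism of its parabolic module. Then $\dv\gamma^1=\fd_k$, so $\cH_k=\CC\gamma^1$. Moreover
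\begin{equation}\label{Eqn:integer}
\deg\cF^1+\sum_p(1-h_p)\tr\lambda_p=0.
\end{equation}
We need the following lemma, whose proof is given afterwards.

\begin{Lem}\label{Lem:irreducible}
There are $a_j\in\cH_j$, with $a_k\ne0$, such that $Q(\zeta)=\zeta^k+a_1\zeta^{k-1}+\dots+a_k$ is irreducible over $\KK$.
\end{Lem}

Let $f_1,\dots,f_k$ be the standard basis of $\KK^k$, and put $f_{k+1}=0$. Define $\gamma f_j=f_{j+1}-a_jf_1$. This is a companion matrix with characteristic polynomial $Q$. Let $\cF=\bigoplus_{j=1}^k\mathcal O(\fd_{j-1})f_j$. The stalk $\cF_c$ has the basis $b_j=\varpi^{-s_{j-1}(c)}f_j$. With $b_{k+1}=0$ we have
\[
\gamma(\varpi^{-\mu_{c,j}}b_j)=b_{j+1}-a_j\varpi^{-s_j(c)}\,b_1\qquad(1\le j\le k).
\]
The coefficients $a_j\varpi^{-s_j(c)}$ are regular at $c$, and the last one is a unit. So the right sides form a basis of $\cF_c$, and $(\varpi^{-\mu_{c,j}}b_j)_j$ is a basis of $\gamma^{-1}\cF_c$. In particular, $\gamma$ is holomorphic and invertible outside $\pi(Z)$. For $c\in\pi(Z)$, let $\cL_i$ be the lattice with the basis
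\[
\varpi^{-(\lambda_{p_1,j}+\dots+\lambda_{p_i,j})}\,b_j\qquad(1\le j\le k).
\]
This defines a parabolic module of type $\lambda_p$ at each $p\in Z$.

Next we adjust the degree. At a point outside $\pi(Z)$, the action of $\gamma$ on the fibre of $\cF$ has an invariant hyperplane and an invariant line. The elementary modifications along them lower and raise $\deg\cF$ by one. They keep $\gamma$ holomorphic and invertible at that point, and they do not change the types. Repeating them, we arrange that $\deg\cF=\deg\cF^1$. By \eqref{Eqn:degree} and \eqref{Eqn:integer}, the module now has degree zero.

Since $Q$ is irreducible, $\gamma$ has no nonzero proper invariant subspace in $\KK^k$. So the module is stable and indecomposable. Theorem \ref{Thm:KH} gives an irreducible monopole with weights $\lambda_p$.\qed

\begin{proof}[Proof of Lemma \ref{Lem:irreducible}]
Consider the linear system $\bigoplus_{j=0}^k\cH_j\zeta^{k-j}$ on the surface $(\Sigma\setminus\pi(Z))\times\CC^*$. It contains $\zeta^k$, so it has no base points. Suppose that the associated map has two-dimensional image. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, a general member is then reduced and irreducible. We may write it as a monic polynomial $Q$ with $a_k\ne0$. Monic factors of $Q$ over $\KK$ have coefficients regular on $\Sigma\setminus\pi(Z)$ and nonzero constant terms. A nontrivial factorization would thus split the divisor of $Q$, so $Q$ is irreducible.

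It remains to show that the image is two-dimensional. By \eqref{Eqn:RR} we can choose $0\ne g\in\cH_1$. The function field of the image contains $g/\zeta$, and it contains $a/g^j$ for all $a\in\cH_j$. If one of the functions $a/g^j\in\KK$ is not constant, we are done.

Otherwise $\cH_j=\CC g^j$ for $1\le j\le k$. Then $j\dv g-\fd_j$ is zero for $j=0,k$, and by \eqref{Eqn:RR} it is effective of degree one for $0<j<k$. Write $\dv g-\fd_1=[c_0]$. The multiplicity of $j\dv g-\fd_j$ at $c_0$ is concave in $j$, so it is positive for all $0<j<k$. Hence $j\dv g-\fd_j=[c_0]$ for these $j$. Taking differences gives
\[
\mu_{c_0}=(\ord_{c_0}g)\one+\theta,\qquad\mu_c=(\ord_cg)\one\quad(c\ne c_0).
\]
A sum of nondecreasing sequences is scalar only if every term is scalar. So all points with nonscalar weight lie over $c_0$. By the choice of $v$ there is only one such point, and therefore the weights have the form described in \ref{c}. Then $\dv g=\sum m_p[\pi(p)]$, and Abel's theorem gives $\pi(\sum m_p\,p)=0$. This contradicts the choice of $v$.
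\end{proof}

\subsection{Proof of Corollary \ref{Cor:limits}}
Write $V_\pm=\bigoplus_pL_p^{\oplus r_{\pm,p}}$ and $m_p=r_{+,p}-r_{-,p}$. The hypotheses give $\sum m_p=0$ and $\sum m_p\,p=0$.

(i) Let $V$ be an instanton of charge one with these limits. Write $V=V_0\oplus V'$, where $V_0$ is flat and $V'$ has no flat summands. Then $\hat V'$ is a monopole of rank one that is not flat. The summand $V_0$ contributes equally to both limits, so by Theorem \ref{Thm:weights} the weights of $\hat V'$ are the $m_p$. They are not all zero by Lemma \ref{Lem:scalar}, so $V_+\not\simeq V_-$. Theorem \ref{Thm:weights} also shows that the limits of $V'$ are $\bigoplus_pL_p^{\oplus\max(\pm m_p,0)}$. Hence
\[
V_0\simeq\bigoplus_pL_p^{\oplus\min(r_{+,p},\,r_{-,p})}.
\]
Conversely, suppose $V_+\not\simeq V_-$. By Theorems \ref{Thm:equiv} and \ref{Thm:weights}, the map $E\mapsto V_0\oplus\hat E$ is a bijection from the classes of rank one monopoles with weights $m_p$ to the classes of the instantons in question. By definition, the transform of $E\otimes L_a$ has the fibre $\hat E_{x-a}$ at $x$, so it is the translate of $\hat E$ by $a\in X$. Translations preserve the class of $V_0$. The claim now follows from Lemma \ref{Lem:abelian}.

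(ii) Put $\lambda_p=(-r_{-,p},0,\dots,0,r_{+,p})\in\ZZ^k$. Condition \ref{a} holds, and $\sum_p\lambda_p=r\theta$. Given \ref{a}, weights of the forms described in \ref{b} and \ref{c} have the sums $0$ and $\theta$ respectively. Since $r\ge2$, these two conditions hold vacuously. Theorem \ref{Thm:exist} gives an irreducible monopole with weights $\lambda_p$, and it is not flat. By Theorems \ref{Thm:equiv} and \ref{Thm:weights}, its transform is an irreducible instanton of charge $k$ with flat limits $V_\pm$.\qed

\end{document}
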